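\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kotani theory and positive bidiagonal factorization]{Kotani theory for banded matrices with positive bidiagonal factorization and the arithmetic of the bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

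\begin{abstract}
For an ergodic banded matrix with $p$ subdiagonals, $q$ superdiagonals and a positive bidiagonal factorization, the absolutely continuous part of the Favard measures lives exactly where two consecutive Lyapunov exponents coincide. The pairs $(p,q)$ for which such a part forces the matrix to be deterministic are classified. For coprime $p$ and $q$, they are those with $p+q$ prime. For every pair outside the classification, Bernoulli matrices whose Favard measures have an absolutely continuous part are constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the spectral type of the measures attached to a non-self-adjoint banded matrix with a positive bidiagonal factorization (PBF). We locate their absolutely continuous part, and we determine the bandwidths for which that part is incompatible with randomness.

For Jacobi matrices both questions have classical answers. By the theorems of Ishii, Pastur and Kotani, the absolutely continuous spectrum of an ergodic family is carried by the zero set of the Lyapunov exponent, and its presence forces the past of the coefficients to determine their future, cf. \cite{Kotani,Simon,Damanik}. Remling \cite{Remling}, building on Breimesser and Pearson \cite{BP}, found a version for individual matrices. For self-adjoint operators of higher order see Kotani and Simon \cite{KS}. Partial vanishing of the exponents is treated by Ge, Jitomirskaya and You \cite{GJY}, for quasiperiodic operators with a two-dimensional center.

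Beyond self-adjointness, banded matrices are described by multiple orthogonal polynomials, see \cite{Kalyagin,SVI}. Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM} proved that a bounded banded matrix with a PBF has a matrix of positive spectral measures. Their Favard theorem has since been extended to unbounded matrices and applied to Markov chains, cf. \cite{BFM2,BFM3,Manas}. It produces the measures by a compactness argument, which does not reveal their type. Finer spectral information is available for constant and periodic coefficients \cite{DK,DL}, where there is an algebraic spectral curve. That curve is a Harnack curve, by the theorem of Kenyon, Okounkov and Sheffield \cite{KOS}.

Here we consider a stationary ergodic matrix $T$ with $p$ subdiagonals, $q$ superdiagonals and a PBF whose parameters are bounded above and away from zero. The equation $Tu=xu$ has $p+q$ Lyapunov exponents $\gamma_1\geqslant\dots\geqslant\gamma_{p+q}$. We prove that the absolutely continuous part of the Favard measures lives exactly on
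\[
Z=\{x>0:\gamma_q(x)=\gamma_{q+1}(x)\}
\]
(Theorem \ref{teo:IPK}). Call $T$ \emph{deterministic} if its rows of negative index determine it up to diagonal similarity. The main result, Theorem \ref{teo:main}, says that Kotani's implication
\[
|Z|>0\quad\Longrightarrow\quad T\text{ is deterministic}
\]
holds for all such matrices if and only if
\begin{equation}\label{eq:rigid}
p=q=1,\qquad\text{or}\qquad p\neq q\ \text{ and every proper divisor of $p+q$ divides $q$.}
\end{equation}
Thus, for ordinary multiple orthogonality with $p$ weights, where $q=1$, it holds precisely when $p+1$ is prime. Random recurrence coefficients give singular measures for two, four or six weights, but need not do so for three, five or seven.

Three obstacles have to be overcome. First, there is no Hermitian form from which to get Herglotz functions. We replace it by the total angle of a plane polygon, a continuous relative of the sign counts in \cite{GK,MPS}. This gives a Floquet theory for every matrix in the class (Theorem \ref{teo:Floquet}). Its periodic case is essentially in \cite{KOS}, and a related random $2\times2$ problem is studied in \cite{MT}. Second, Kotani's identity for the Lyapunov exponent is missing, and we use instead the rate at which the total angle is dissipated. Third, absolute continuity constrains only one of $p+q-1$ Weyl functions. Propagating that constraint by analytic continuation is what brings in the divisors of $p+q$.

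The rest of this introduction collects, without proof, the known facts that we use.

\subsection{Positive bidiagonal factorization and Favard measures}
Put $r=p+q$, with $p,q\geqslant1$, and $(Su)_n=u_{n+1}$. A matrix indexed by $\Z$ has a \emph{uniform PBF} if
\[
T=L_1\cdots L_p\,\Delta\, U_q\cdots U_1,
\]
where $\Delta$ is diagonal, $L_k$ and $U_k$ are lower and upper unit bidiagonal, and all the parameters lie in a compact subset of $(0,\infty)$. Each $L_k$ is $S^{-1}$ times an upper bidiagonal matrix. Moving shifts and diagonal factors, we get the equivalent form
\begin{equation}\label{eq:B}
T=S^{-p}B_r\cdots B_1,
\end{equation}
with $B_j$ upper bidiagonal and both of its diagonals in a compact subset of $(0,\infty)$.

Let $T^+$ be the product of the factors $L_k,\Delta,U_k$ truncated to nonnegative indices. It differs from the corresponding truncation of $T$ in finitely many entries.

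\begin{teo}[Favard theorem \cite{BFM}]\label{teo:Favard}
For suitable initial conditions, the recursion polynomials of $T^+$ are biorthogonal with respect to a $q\times p$ matrix $\Psi$ of compactly supported positive measures on $[0,\infty)$. For large $|x|$, its Cauchy transform equals
\[
W(x)=\big[(x-T^+)^{-1}_{i,j}\big]_{0\leqslant i<q,\;0\leqslant j<p}
\]
up to constant invertible real factors on the left and on the right.
\end{teo}

We write $\Sigma(T)=\{x>0:\Psi'(x)\neq0\}$. Inclusions between subsets of $\R$ are always understood up to Lebesgue null sets.

\subsection{Dominated splittings}
An invariant splitting $E\oplus F$ of a linear cocycle is \emph{dominated} if the growth of any vector of $F$, divided by that of any vector of $E$, decays at a uniform exponential rate.

\begin{teo}[Cone criterion {\cite[Theorem B and its proof]{BG}}]\label{teo:BG}
Let $\mathcal M\subset\mathrm{GL}_r(\C)$ be compact. Suppose that a closed set $\mathcal C\subset\mathbb P(\C^r)$ is mapped into its interior by every element of $\mathcal M$, contains a subspace of dimension $a$, and misses one of dimension $r-a$. Then products of elements of $\mathcal M$ have a dominated splitting with $\dim E=a$. Moreover, $E$ lies in $\mathcal C$ and $F$ lies outside $\mathcal C$.
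\end{teo}

The complex statement follows from the real one on $\R^{2r}$. Dominated splittings are unique and continuous, are nested as the dimension varies, and persist under uniformly small perturbations \cite[Appendix B]{BDV}. They depend holomorphically on a holomorphic parameter \cite{Ruelle,AJS}. The space $E$ depends only on the past and $F$ only on the future.

\subsection{Boundary values}
A Herglotz function on the upper half-plane $\C_+$ has finite nonzero nontangential limits almost everywhere. By the Luzin--Privalov theorem, a meromorphic function on $\C_+$ with nontangential limit zero on a set of positive measure vanishes identically. If uniformly bounded holomorphic functions converge pointwise on a half-disc, their boundary values converge weak-$*$ on the diameter. Some events below are defined by the existence of holomorphic functions with a given property. They are projections of Borel sets, hence measurable.

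\section{Twisted polygons and the total angle}

Let $\Sol(x)$ be the $r$-dimensional space of complex sequences with $Tu=xu$. Let $x\neq0$ and $z=(-1)^qx$. For $u\in\Sol(x)$ set $y_{j,n}=(-1)^{j+n}(B_j\cdots B_1u)_n$, $0\leqslant j\leqslant r$. This array extends to $\Z^2$ so that
\begin{equation}\label{eq:y}
y_{j,n+1}=s_{j,n}y_{j,n}+t_{j,n}y_{j+1,n},\qquad y_{j+r,n-p}=z\,y_{j,n},
\end{equation}
with positive coefficients that are invariant under $(j,n)\mapsto(j+r,n-p)$. Let $\X$ be the compact space of all such coefficient arrays with values in a fixed compact interval of $(0,\infty)$, and let $\tau$ be the shift in $n$. We write $T\in\X$, the factorization being understood.

\begin{defi}[Polygons]
The polygon of $u$ at time $n$ has vertices $Y_j(n)=y_{j,n}$ for $0\leqslant j\leqslant q$ and $Y_j(n)=y_{j,n-j+q}$ for $q\leqslant j\leqslant r$. It is extended by $Y_{j+r}=zY_j$.
\end{defi}

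The vector $Y(n)=(Y_0,\dots,Y_{r-1})(n)$ is a uniformly invertible linear function of $u_{n-p+1},\dots,u_{n+q}$. By \eqref{eq:y}, $Y(n+1)$ is obtained from $Y(n)$ by $r$ \emph{moves}
\[
Y_j\longmapsto sY_j+tY_{j+1},\qquad s,t>0,
\]
made in the order $j=0,\dots,q-1,r-1,\dots,q$. The transfer matrix is therefore a real polynomial in $x$ with constant nonzero determinant.

\begin{defi}[Total angle]
Let $\angle\in[0,\pi]$ denote the unoriented angle. If no vertex vanishes, put $\Theta(Y)=\sum_{j=0}^{r-1}\angle(Y_j,Y_{j+1})$. For any $Y\neq0$, let $\Theta^-(Y)$ and $\Theta^+(Y)$ be the least and greatest values of this sum when arbitrary directions, compatible with the twist $z$, are assigned to the zero vertices.

An edge is \emph{proper} if $\Im(\overline{Y_j}Y_{j+1})\neq0$, the sign being its orientation, and \emph{flat} otherwise. A polygon is \emph{star-shaped} if all its edges are proper and equally oriented.
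\end{defi}

The functions $\Theta^-$ and $\Theta^+$ are the lower and upper limits of $\Theta$. So they are lower and upper semicontinuous, respectively, in $(Y,z)$. A star-shaped polygon satisfies $e^{\pm i\Theta}=z/|z|$, where the sign is its orientation. In particular, $\Theta$ is locally constant on star-shaped polygons for fixed $z$.

When discussing a move we write $P,Q,R$ for $Y_{j-1},Y_j,Y_{j+1}$, and $Q'=sQ+tR$.

\begin{lemma}[Monotonicity]\label{lem:mono}
\begin{enumerate}
\item No move increases $\Theta^-$ or $\Theta^+$.
\item There is $N=N(r)$ such that $\Theta^+(Y(N))\leqslant\Theta^-(Y(0))$ for every nonzero solution.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For nonzero vertices we have
\begin{equation}\label{eq:arc}
\angle(Q,Q')+\angle(Q',R)=\angle(Q,R).
\end{equation}
Hence the move lowers $\Theta$ by
\begin{equation}\label{eq:loss}
\angle(P,Q)+\angle(Q,Q')-\angle(P,Q')\geqslant0.
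\end{equation}
Moves are linear bijections, so we may pass to lower and upper limits.

ii) Call the three sites in the first relation of \eqref{eq:y} a triple. If $y$ vanishes at two sites of a triple, it vanishes at the third. A maximal run of zeros $j_1\leqslant j\leqslant j_2$ in row $n$ is thus followed in row $n+1$ by the maximal run $j_1\leqslant j\leqslant j_2-1$. Consequently the zeros of $y$ split into triangles, and no triple meets two of them. These triangles have bounded size, because a large one would contain $r$ consecutive vertices of a polygon. Choose $N$ so that no triangle meets both $Y(0)$ and $Y(N)$.

Approximate $y$ by two sequences of solutions without zeros. Take the first with $\Theta(Y(0))\to\Theta^-(Y(0))$ and the second with $\Theta(Y(N))\to\Theta^+(Y(N))$. Along subsequences, the directions converge at every site. We get two fields of directions that satisfy \eqref{eq:arc} on each triple and agree where $y\neq0$. Use the first field on the triangles that meet $Y(0)$, and the second elsewhere. The combined field still satisfies \eqref{eq:arc}, so its total angle does not increase. That angle is $\Theta^-(Y(0))$ at time $0$ and $\Theta^+(Y(N))$ at time $N$.
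\end{proof}

\begin{lemma}[Constant angle]\label{lem:const}
Suppose that $\Theta^-(Y(n))=\Theta^+(Y(n))=\theta$ for all $n\geqslant0$. Then either all these polygons lie on one line through the origin, or they are star-shaped from time $r$ on, between moves as well. In the latter case they are star-shaped from time $0$ on if $Y(0)$ is. In both cases $z/|z|\in\{e^{i\theta},e^{-i\theta}\}$.
\end{lemma}
\begin{proof}
By monotonicity, $\Theta^\pm=\theta$ between moves too. The equality $\Theta^-=\Theta^+$ forces each zero vertex to have nonzero neighbours with opposite directions. If all edges of $Y(0)$ are flat, the polygon therefore lies on a line and stays there. Then $z$ is real and $\theta/\pi$ counts sign changes, which gives the last assertion.

Otherwise, let $\Pi$ be the sum of the angles of the proper edges, and consider a move. The edges $QR$, $QQ'$ and $Q'R$ are all flat, or all proper with the same orientation. If $PQ$ and $QR$ are both flat, then $P,Q,R$ are collinear and the new edges are flat. If $R=0$, no direction changes.

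In the remaining cases $P,Q,Q',R$ are all nonzero. Indeed, $Q\neq0$ because $PQ$ or $QR$ is proper. If $P=0$, then $QR$ is proper, so $r\geqslant3$, while $Q$ and $Q'$ are both opposite to $Y_{j-2}$, which is absurd. If $Q'=0$, then $P,Q,R$ are collinear. Since \eqref{eq:loss} vanishes, three possibilities are left.
\begin{itemize}
\item $PQ$ is proper and $QR$ is flat. Then $\angle(Q,Q')=0$ and no direction changes.
\item $PQ$ is flat and $QR$ is proper. Then $\angle(P,Q)=0$, both new edges are proper, and $\Pi$ is unchanged.
\item Both are proper. Then they have the same orientation. Either the new edges are proper with that orientation and $\Pi$ is unchanged, or $\angle(P,Q')=\pi$ and $\Pi$ drops by $\pi$.
\end{itemize}
Thus there is always a proper edge, and only finitely many drops occur. In the absence of drops, no proper edge is lost, and the edge preceding a proper one becomes proper within one time step. So eventually all edges are proper and $\Pi=\theta$. As $\Pi\leqslant\theta$ never increases, there were no drops at all. Hence all edges are proper from time $r$ on, or from time $0$ on if they are so initially. The third possibility shows that their orientations agree.
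\end{proof}

\begin{coro}\label{cor:trap}
If $\Theta^-(Y(n))\leqslant\theta\leqslant\Theta^+(Y(n))$ for all $n\in\Z$, then $z/|z|\in\{e^{i\theta},e^{-i\theta}\}$. The polygons are either collinear, which requires real $z$, or all star-shaped with total angle $\theta$.
\end{coro}
\begin{proof}
Lemma \ref{lem:mono} ii) gives $\Theta^\pm=\theta$ at all times. Apply Lemma \ref{lem:const} from an arbitrary initial time.
\end{proof}

\section{Floquet solutions}

For an integer $a$ put
\[
H_a=\{x\in\R:(-1)^{a-q}x>0\},\qquad D_a=(\C\setminus\R)\cup H_a.
\]
The integers $0<a<r$ will be called \emph{levels}. For nonreal $x$, let $\theta_i(x)$ be the only number in $((i-1)\pi,i\pi)$ that is congruent to $\pm\arg z$ modulo $2\pi$. The sign alternates with $i$, and $\theta_a+\theta_{a+1}=2a\pi$.

\begin{teo}[Floquet decomposition]\label{teo:Floquet}
Let $T\in\X$ and let $a$ be a level. Put $E_0=F_r=0$ and $E_r=F_0=\Sol$.
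\begin{enumerate}
\item For $x\in D_{a+1}$ there is a dominated splitting $\Sol(x)=E_a(x)\oplus F_a(x)$ with $\dim E_a=a$. It is holomorphic in $x$, continuous in $T$, and compatible with complex conjugation.
\item For nonreal $x$, the \emph{Floquet lines} $\ell_i=E_i\cap F_{i-1}$, $1\leqslant i\leqslant r$, have star-shaped polygons of total angle $\theta_i(x)$.
\item The plane $V_a=E_{a+1}\cap F_{a-1}$ is holomorphic on $D_a$ and equals $\ell_a\oplus\ell_{a+1}$ for nonreal $x$. For such $x$, its nonzero elements satisfy $\theta_a\leqslant\Theta^-\leqslant\Theta^+\leqslant\theta_{a+1}$. If one of them is star-shaped at time $0$ with the orientation of $\ell_a$, it remains so at all later times.
\item For $x\in H_a$, every nonreal line in $V_a(x)$ has star-shaped polygons.
\end{enumerate}
\end{teo}
\begin{proof}
i) We claim that, for some $M$, any $2M$ time steps map $\mathcal C=\{\Theta^-\leqslant a\pi\}$ into its open subset $\{\Theta^+<a\pi\}$. If not, monotonicity gives, for each $M$, a matrix in $\X$ and a solution with $\Theta^-\leqslant a\pi\leqslant\Theta^+$ at all times $|n|\leqslant M$. Normalize $Y(0)$ and pass to a limit. Corollary \ref{cor:trap} yields $(-1)^az>0$, which is excluded on $D_{a+1}$.

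The subspace $Y_a=\dots=Y_{r-1}=0$ lies in $\mathcal C$, since each zero vertex may be given the direction of the next one. On the subspace $Y_0=\dots=Y_{a-1}=0$ we have $\Theta^+\geqslant a\pi$, by choosing opposite directions instead. So its preimage under $2M$ steps misses $\mathcal C$. Theorem \ref{teo:BG} now applies. It also gives $\Theta^-\leqslant a\pi$ on $E_a$ and $\Theta^->a\pi$ on $F_a$.

ii) If $T$ is periodic, then $\Theta^\pm$ are periodic in time along $\ell_i$. By Lemma \ref{lem:mono} they are constant and equal. By Corollary \ref{cor:trap} and the bounds just obtained, the polygons are star-shaped with angle $\theta_i$. Periodic points are dense in $\X$, so semicontinuity gives $\Theta^-\leqslant\theta_i\leqslant\Theta^+$ along $\ell_i$ for every $T$. Apply Corollary \ref{cor:trap} again.

iii) By compactness of $\X$, the Floquet polygons are uniformly star-shaped. An element of $V_a$ outside $\ell_a\cup\ell_{a+1}$ approaches $\ell_a$ projectively as $n\to+\infty$, and $\ell_{a+1}$ as $n\to-\infty$. Its angle therefore equals $\theta_a$ in the far future and $\theta_{a+1}$ in the far past, and monotonicity gives the bounds. Under the last hypothesis the initial angle is congruent to $\theta_a$ modulo $2\pi$, hence equal to it. The angle is then constant for $n\geqslant0$, and Lemma \ref{lem:const} applies.

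iv) Approaching $x$ from $\C_+$ in iii) gives $\Theta^-\leqslant a\pi\leqslant\Theta^+$ at all times. A collinear solution spans a real line, so Corollary \ref{cor:trap} finishes the proof.
\end{proof}

We also put $V_0=E_1$ and $V_r=F_{r-1}$, which are lines. On $D_a$ we then have the holomorphic decomposition
\begin{equation}\label{eq:dec}
\Sol=\bigoplus_{0\leqslant b\leqslant r,\ b\equiv a\ (2)}V_b.
\end{equation}

\section{Weyl functions and the Favard measures}

By ii) and iv) of Theorem \ref{teo:Floquet}, $(Y_0(n),Y_1(n))$ are coordinates on $V_a(x)$ for every level $a$ and all $x\in D_a$.

\begin{defi}[Weyl functions]
Let $\zeta=\pm Y_1(0)/Y_0(0)$, with the sign for which $\Im\zeta>0$ on $\ell_{a+1}(x)$ when $x\in\C_+$. The Weyl functions $m_a^+$ and $m_a^-$ are the values of $\zeta$ on $\ell_{a+1}$ and on $\ell_a$. Thus $m_a^+$ and $-m_a^-$ are Herglotz functions. We put
\[
\Sigma_a^\pm(T)=\{x\in H_a:m_a^\pm(x+i0)\notin\R\}.
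\]
We say that $T$ is \emph{reflectionless} at level $a$ on a subset of $H_a$ if $m_a^+(x+i0)=\overline{m_a^-(x+i0)}$ almost everywhere there.
\end{defi}

\begin{lemma}\label{lem:large}
For large nonreal $x$, $F_q(x)$ is the space of solutions that are bounded as $n\to+\infty$. They are parametrized by $u_{-p},\dots,u_{-1}$ and are $O((C/|x|)^{n/p})$, with $C$ independent of $x$.
\end{lemma}
\begin{proof}
The equations $u_n=x^{-1}\sum_mT_{n,m}u_m$, $n\geqslant0$, define a contraction on bounded sequences. This gives the parametrization and, by iteration, the decay. A bounded solution outside $F_q$ would dominate all of $F_q$. The bounded solutions would then form a space of dimension greater than $p$.
\end{proof}

\begin{pro}\label{pro:Sigma}
We have $\Sigma(T)=\Sigma_q^+(T)$.
\end{pro}
\begin{proof}
Complete the first $p$ rows of $T^+$ with entries $T^+_{n,n-p}=1$. The resulting recurrence has initial data $u_{-p},\dots,u_{q-1}$. For large $x$, its bounded solutions are those with data in the column space of $\left[\begin{smallmatrix}I_p\\W(x)\end{smallmatrix}\right]$. For large $n$ this recurrence is that of $T$. By Lemma \ref{lem:large}, the column space is carried onto $F_q(x)$ by a real polynomial matrix with constant nonzero determinant. This persists on $\C_+$ by analytic continuation.

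By Theorem \ref{teo:Favard}, for almost every $x>0$ we have $\Psi'(x)\neq0$ exactly when $F_q(x+i0)$ is not real. Finally, $F_q=\ell_{q+1}\oplus F_{q+1}$, and both $F_{q+1}$ and $V_q$ are holomorphic and real along $H_q=(0,\infty)$.
\end{proof}

Two matrices have a \emph{common past} if their rows of negative index agree. We then identify those of their solutions that coincide for $n<q$. Under this identification the spaces $E_a$ agree.

\begin{pro}[Uniqueness]\label{pro:unique}
If $T,T'\in\X$ have a common past and the same $F_q(x)$ on $\C_+$, they are diagonally similar.
\end{pro}
\begin{proof}
On $F_q$ write $u_n=\sum_{i=-p}^{-1}G_{n,i}(x)u_i$, where $G_n$ is a vector of power series in $1/x$. Give the term $x^{-k}e_i$ the order $kp+i$, and give a series the least order of its terms. The contraction in Lemma \ref{lem:large} shows that $G_n$ has order exactly $n$ for $n\geqslant-p$, because $T_{n,n-p}\neq0$. The same holds for $G_n'$.

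Suppose that the rows of index less than $n$ agree and that $G_m=G_m'$ for $m<n+q$. This is true for $n=0$. Subtract the identities
\[
xG_n=\sum_mT_{n,m}G_m,\qquad xG_n=\sum_mT'_{n,m}G'_m.
\]
Comparing orders gives $T_{n,m}=T'_{n,m}$ for $m<n+q$, and $T_{n,n+q}G_{n+q}=T'_{n,n+q}G'_{n+q}$. Rescaling the coordinate $n+q$ of $T'$ completes the induction step.
\end{proof}

\section{Lyapunov exponents}

Let $\mathbb P$ be a shift-invariant probability on $\X$, and let $M_n(x)$ be the transfer matrix over $n$ steps. Put
\[
\Gamma_a(x)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|\wedge^aM_n(x)\|,\qquad \gamma_a=\Gamma_a-\Gamma_{a-1},\qquad g_a=\gamma_a-\gamma_{a+1}.
\]
Here $\Gamma_0=0$ and $\Gamma_r$ is constant. For nonreal $x$, $\gamma_i$ is the mean growth rate along $\ell_i$.

\begin{pro}[Riesz measures]\label{pro:mass}
For each level $a$, the function $\Gamma_a$ is subharmonic on $\C$ and harmonic on $D_{a+1}$. Its Riesz measure $\nu_a$ is carried by $H_a$ and has total mass
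\begin{equation}\label{eq:mass}
|\nu_a|=a/q\quad(a\leqslant q),\qquad |\nu_a|=(r-a)/p\quad(a\geqslant q).
\end{equation}
\end{pro}
\begin{proof}
Along $n=2^k$, $\Gamma_a$ is a decreasing limit of continuous subharmonic functions. It is locally bounded, so $\nu_a$ has no atoms. On $D_{a+1}$ it is the mean growth rate on the holomorphic line $\wedge^aE_a$, hence harmonic.

Solving the recurrence forwards and backwards gives, for large $x$,
\[
\gamma_1\leqslant\tfrac1q\log|x|+O(1),\qquad \gamma_r\geqslant-\tfrac1p\log|x|+O(1).
\]
Lemma \ref{lem:large} gives $\gamma_{q+1}\leqslant-\frac1p\log|x|+O(1)$. Since $\sum_i\gamma_i$ is constant, $\gamma_i=\frac1q\log|x|+O(1)$ for $i\leqslant q$, and $\gamma_i=-\frac1p\log|x|+O(1)$ for $i>q$. This proves \eqref{eq:mass}.
\end{proof}

Let $\K_a$ be the field of meromorphic functions on $D_a$ that are real on $H_a$. It depends only on the parity of $a$. We identify its elements with their restrictions to $\C_+$.

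\begin{lemma}[No continuation]\label{lem:nocont}
For every $T\in\X$ and every level $a$, neither $m_a^+$ nor $m_a^-$ belongs to $\K_a$.
\end{lemma}
\begin{proof}
Suppose that $m_a^+\in\K_a$. Then there is a nonzero solution, holomorphic in $x\in D_a$, that spans $\ell_{a+1}(x)$ for nonreal $x$. The functions $\frac1n\log\|Y(n;x)\|$ are subharmonic and locally uniformly bounded on $D_a$.

Take a subsequence along which $\frac1n\sum_{k<n}\delta_{\tau^kT}$ converges to an invariant measure. The growth along $\ell_{a+1}$ in one step is continuous on $\X$. So, off the real axis, our functions converge to the exponent $\gamma_{a+1}$ of that measure. Hence its Laplacian on $D_a$ is nonnegative. But that Laplacian is $-2\pi\nu_a$, which contradicts \eqref{eq:mass}. For $m_a^-$, use $\frac1n\log\|Y(-n;x)\|$, whose limit is $-\gamma_a$.
\end{proof}

\section{Reflectionless limits}

A \emph{right limit} of $T$ is a limit point in $\X$ of $\tau^nT$ as $n\to+\infty$. The next proof adapts the argument of \cite{BP,Remling}, with Theorem \ref{teo:Floquet} in place of self-adjointness.

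\begin{teo}[Remling property]\label{teo:Remling}
For every $T\in\X$ and every level $a$, all right limits of $T$ are reflectionless at level $a$ on $\Sigma_a^+(T)$.
\end{teo}
\begin{proof}
Fix $\delta>0$ and $w\in\C_+$. Let $u(x)\in V_a(x)$ be a solution with $\zeta=\bar w$. By Theorem \ref{teo:Floquet} iv), each point of $H_a$ is the center of a disc $D$ on which $u(x)$ is star-shaped at time $0$. On $D\cap\C_+$ it has the orientation of $\ell_a$. Let $K$ be the set of $x\in D\cap\R$ at which $m_a^+(x+i0)$ is within hyperbolic distance $\delta$ of $w$. Countably many such sets, with varying $w$ and $D$, cover $\Sigma_a^+(T)$.

Let $f_n(x)$ be the coordinate $\zeta$ of $u(x)$ at time $n$, and let $m_n^\pm$ be the Weyl functions of $\tau^nT$. By Theorem \ref{teo:Floquet} iii), $\Im f_n<0$ on $D\cap\C_+$. By domination, $f_n-m_n^-\to0$ there. For $x\in K$, the evolution acts on $\zeta$ by a real M\"obius map, which preserves $\C_+$ by Theorem \ref{teo:Floquet} iv). Hence $m_n^+(x+i0)$ and $\overline{f_n(x)}$ are within hyperbolic distance $\delta$. With $\kappa(\zeta)=(\zeta-i)/(\zeta+i)$, this gives
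\[
\big|\kappa(m_n^+)-\overline{1/\kappa(f_n)}\big|\leqslant\delta\quad\text{on }K.
\]
The functions $\kappa(m_n^+)$ and $1/\kappa(f_n)$ are holomorphic and bounded by one on $D\cap\C_+$. Take weak-$*$ limits along a subsequence that defines a right limit. Its Weyl functions satisfy $|\kappa(m^+)-\kappa(\overline{m^-})|\leqslant\delta$ almost everywhere on $K$. As $\delta$ is arbitrary, the result follows.
\end{proof}

\section{The absolutely continuous part of the Favard measures}

From now on $\mathbb P$ is ergodic, and we put $Z_a=\{x\in H_a:g_a(x)=0\}$. In particular, $Z=Z_q$.

\begin{teo}[Ishii--Pastur--Kotani theorem]\label{teo:IPK}
Almost surely, for every level $a$, we have $\Sigma_a^+(T)=\Sigma_a^-(T)=Z_a$, and $T$ is reflectionless at level $a$ on $Z_a$. In particular, $\Sigma(T)=Z$.
\end{teo}
\begin{proof}
By Poincar\'e recurrence, almost every $T$ is one of its own right limits. So it is reflectionless on $\Sigma_a^+$, and $\Sigma_a^+\subset\Sigma_a^-$.

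Fix $x\in H_a$ such that $m_a^-(x+i0)$ is nonreal with positive probability. The corresponding line and its conjugate are invariant, span $V_a(x)$ and grow at the same rate. By recurrence, the angle between them is bounded below along a sequence of times. Hence the two exponents $\gamma_a,\gamma_{a+1}$ of $V_a(x)$ coincide. By Fubini's theorem, $\Sigma_a^-\subset Z_a$ almost surely. We prove $Z_a\subset\Sigma_a^+$ in three steps.

\emph{Step 1: the dissipated angle.} For $x\in\C_+$, take generators $e\in\ell_a$ and $f\in\ell_{a+1}$, and let $Y^\sigma$ be the polygon of $f+\sigma e$. Define
\[
\mathcal D(T,x)=\int_\C\big[\Theta(Y^\sigma(0))-\Theta(Y^\sigma(1))\big]\frac{d^2\sigma}{|\sigma|^2}\geqslant0.
\]
This does not depend on the generators, which we take of norm one at time $0$. The sum $\sum_{n<N}\mathcal D(\tau^nT,x)$ is the same integral with time $1$ replaced by $N$. Its bracket lies in $[0,\theta_{a+1}-\theta_a]$.

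The Floquet polygons are uniformly star-shaped. So there is $C=C(x)$ such that $\Theta(Y^\sigma(0))=\theta_a$ for $|\sigma|>C$, and $\Theta(Y^\sigma(N))=\theta_{a+1}$ for $|\sigma|<\|f(N)\|/(C\|e(N)\|)$. In both regions the bracket vanishes. Taking expectations, dividing by $N$ and letting $N\to\infty$, we get
\begin{equation}\label{eq:diss}
\mathbb E\,\mathcal D(T,x)\leqslant2\pi\big(\theta_{a+1}(x)-\theta_a(x)\big)\,g_a(x).
\end{equation}

\emph{Step 2: an upper bound.} For $x\in H_a$ we have $\theta_{a+1}-\theta_a=O(\eps)$ at $x+i\eps$. Near $x$, the function $g_a=2\Gamma_a-\Gamma_{a-1}-\Gamma_{a+1}$ is twice the logarithmic potential of $\nu_a$ plus a harmonic function. Hence
\[
g_a(x+i\eps)-g_a(x)=\int\log\Big(1+\frac{\eps^2}{(x-t)^2}\Big)d\nu_a(t)+O(\eps).
\]
This is $O(\eps)$ wherever $\nu_a$ has finite upper density. By \eqref{eq:diss} and Fatou's lemma, for almost every $x\in Z_a$ and almost every $T$,
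\begin{equation}\label{eq:fatou}
\liminf_{\eps\downarrow0}\eps^{-2}\mathcal D(T,x+i\eps)<\infty.
\end{equation}

\emph{Step 3: a lower bound.} Discarding a null set, we may assume that $m_a^\pm$ have finite distinct limits at $x$. We may also assume that the ratios $Y_{j+1}/Y_j$ along $\ell_{a+1}$, at times $0$ and $1$, have finite nonzero limits. Suppose that $\zeta_0=m_a^+(x+i0)$ is real. We will contradict \eqref{eq:fatou}.

At any stage between times $0$ and $1$, the ratios $\rho_j=Y_{j+1}/Y_j$ on $V_a$ are holomorphic functions of $\zeta$ and of the spectral parameter near $(\zeta_0,x)$. They are nonzero there, and real for real arguments. At the point $(\xi+i\eps h,\,x+i\eps)$, with $\xi$ real and $h$ bounded, we therefore have
\[
\Im\rho_j=\eps\,k_j(\xi)\big(h-h_j(\xi)\big)+O(\eps^2).
\]
By Theorem \ref{teo:Floquet} iv), the derivatives $k_j=\partial_\zeta\rho_j$ are nonzero and have a common sign. The functions $h_j$ are continuous.

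The move at $j$ replaces $\rho_{j-1}$ and $\rho_j$ by $\rho_{j-1}(s+t\rho_j)$ and $\rho_j/(s+t\rho_j)$. If $h_{j-1}(\zeta_0)=h_j(\zeta_0)$ before the move, these two values are unchanged by it. If this happened at all $r$ moves, all the $h_j(\zeta_0)$ would be equal. For that value of $h$ and $\xi=\zeta_0$, we would get $\Im\prod_j\rho_j=O(\eps^2)$. This is impossible, since $\prod_j\rho_j=\pm(x+i\eps)$.

So $h_{j-1}(\zeta_0)\neq h_j(\zeta_0)$ before some move at $j$. Let $h$ range over a compact interval strictly between these values, and let $|\xi-\zeta_0|<\delta$ with $\delta$ small. Then the edges $PQ$ and $QQ'$ have opposite orientations, and both angles are at least $c\eps$. The loss \eqref{eq:loss} is twice the smaller one. Moreover,
\[
\frac{d^2\sigma}{|\sigma|^2}=\frac{|m_a^+-m_a^-|^2}{|\zeta-m_a^+|^2\,|\zeta-m_a^-|^2}\,d^2\zeta.
\]
It follows that
\[
\eps^{-2}\mathcal D(T,x+i\eps)\geqslant c'\int_{|\xi-\zeta_0|<\delta}\frac{d\xi}{\big(|\xi-m_a^+(x+i\eps)|+C\eps\big)^2}\longrightarrow\infty.
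\]
This contradicts \eqref{eq:fatou}. The last assertion of the theorem is then Proposition \ref{pro:Sigma}.
\end{proof}

\section{Two matrices with a common past}

\begin{defi}
A level $a$ is \emph{active} if $|Z_a|>0$. It is \emph{quadratic} if $m_a^+$ or $m_a^-$ has degree two over $\K_a$.
\end{defi}

The shift acts on $m_a^\pm$ by a M\"obius map over $\K_a$. By ergodicity, the set of quadratic levels is almost surely constant.

\begin{lemma}\label{lem:quad}
If $a$ is quadratic, then $Z_a$ contains an interval, and almost surely $m_a^+$ and $m_a^-$ are conjugate over $\K_a$.
\end{lemma}
\begin{proof}
If the discriminant were nonnegative on $H_a$, its square root would continue meromorphically across $H_a$ with real values. This contradicts Lemma \ref{lem:nocont}. So it is negative on an interval. There the two roots have nonreal, mutually conjugate boundary values. By Theorem \ref{teo:IPK}, the interval lies in $Z_a$, and the second root has the same boundary values as the other Weyl function. These two functions coincide by the Luzin--Privalov theorem.
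\end{proof}

\begin{lemma}\label{lem:iso}
Let $a\equiv b\pmod 2$ be levels, with $a$ not quadratic. Almost surely, if an isomorphism $\varphi:V_b\to V_a$ over $\K_a$ takes a Floquet line to a Floquet line, then $\varphi\ell_b=\ell_a$, $\varphi\ell_{b+1}=\ell_{a+1}$ and $|\nu_a|=|\nu_b|$.
\end{lemma}
\begin{proof}
Fix the two lines in the hypothesis. Then $\varphi$ is unique up to a scalar in $\K_a$. Otherwise a nonscalar endomorphism of $V_a$ would have a Floquet eigenline, and the corresponding Weyl function would have degree at most two.

For a rational point $x\in\C_+$ and an integer $M$, consider the event that such a $\varphi$ exists, is invertible at $x$, and has condition number at most $M$ there in the coordinates of time $0$. Almost every point of each of these countably many events returns to it infinitely often, in both directions of time. By uniqueness, the single map $\varphi(x)$ then has bounded condition number along those times.

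Hence $\varphi(x)$ carries the dominated splitting of $V_b(x)$ to that of $V_a(x)$, and $g_a(x)=g_b(x)$. This holds for a dense set of $x$, so it holds identically off the real axis. Taking Laplacians on $D_a$ gives $\nu_a=\nu_b$.
\end{proof}

Let $T,T'$ have a common past, and expand generators of their Floquet lines on $\C_+$ as
\[
\ell_j'=\sum_{i\leqslant j}c_{i,j}\,\ell_i,\qquad c_{j,j}\neq0.
\]
The matrix $(c_{i,j})$ is triangular because the spaces $E_a$ agree. An entry \emph{vanishes} if it does so identically.

For $0\leqslant a\leqslant b\leqslant r$ of equal parity, the \emph{block} $[a,b]$ is the submatrix with rows $a,a+1$ and columns $b,b+1$, the indices $0$ and $r+1$ being omitted. It represents the map $V_b(T')\to V_a(T)$ given by projection in \eqref{eq:dec}, and this map is defined over $\K_a$. In particular, the block $[a,a]$ is an isomorphism that takes $\ell_a'$ to $\ell_a$.

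\begin{lemma}[Rules for blocks]\label{lem:rules}
\begin{enumerate}
\item A block with a vanishing entry is either zero or an invertible $2\times2$ block.
\item If $T$ and $T'$ are reflectionless at level $a$ on a common set of positive measure, then $c_{a,a+1}=0$.
\item Let $T,T'$ lie in the set of full measure provided by the preceding results. Let $[a,b]$ be an invertible $2\times2$ block with a vanishing entry. Then either
\begin{itemize}
\item both levels are quadratic, and the block is diagonal or antidiagonal; or
\item neither level is quadratic, both entries of the main diagonal are nonzero, and $|\nu_a|=|\nu_b|$ if the lower left entry vanishes.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
i) A block of rank one with a vanishing entry would have a Floquet line as its image in a plane $V_a$, or as its kernel in a plane $V_b$. That line would be defined over $\K_a$, contrary to Lemma \ref{lem:nocont}.

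ii) The block $[a,a]$ is real on $H_a$ and takes $\ell_a'$ to $\ell_a$. By conjugation, it takes the boundary values of $\ell_{a+1}'$ to those of $\ell_{a+1}$ on the given set. Apply the Luzin--Privalov theorem.

iii) The block takes a Floquet line to a Floquet line, so one level is quadratic if and only if the other is. In that case it also matches the two conjugate lines, by Lemma \ref{lem:quad}.

Suppose now that neither level is quadratic. If the upper left entry vanishes, composition with the inverse of $[b,b]$ gives an isomorphism for $T$ that takes $\ell_b$ to $\ell_{a+1}$. If the lower right entry vanishes, composition with the inverse of $[a,a]$ gives one for $T'$ that takes $\ell_{b+1}'$ to $\ell_a'$. Lemma \ref{lem:iso} excludes both. If the lower left entry vanishes, the first composition takes $\ell_b$ to $\ell_a$, and the same lemma gives $|\nu_a|=|\nu_b|$.
\end{proof}

\begin{pro}[The divisor]\label{pro:divisor}
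Let $T,T'$ be as in Lemma \ref{lem:rules} iii), and suppose that they are not diagonally similar. Then there is a divisor $d<r$ of $r$ such that:
\begin{enumerate}
\item Every level that is not divisible by $d$ is quadratic.
\item If $d$ divides $q$ and the level $q$ is active, then $p=q\geqslant2$.
\end{enumerate}
\end{pro}
\begin{proof}
By Proposition \ref{pro:unique}, the matrix $(c_{i,j})$ is not diagonal. Let $d+1$ be the first column with a nonzero entry above the diagonal. The blocks $[a,d]$ with $a<d$ have zero left column, so they vanish. The entry in question is therefore $c_{d,d+1}$.

For $i<j$ define the \emph{label} of $c_{i,j}$ to be $(j-i)/2$ if $j-i$ is even, and $(i+j-1)/2$ if it is odd. In a block $[a,j]$ with $0<a<j$, the main diagonal has label $\alpha=(j-a)/2$ and the antidiagonal has label $\beta=(j+a)/2$. All entries of $[0,j]$ have label $j/2$, and $c_{j,j+1}$ has label $j$.

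i) We prove by induction on $j>d$ that
\begin{quote}
$(*)$ column $j$ has a nonzero entry above the diagonal, and the label of every such entry is divisible by $d$.
\end{quote}
Along the way we show, for $d<j<r$ with $d\nmid j$, that $j$ is quadratic, and that so is $2d-j$ if $j<2d$. Statement $(*)$ holds for $j=d+1$.

Assume $(*)$ for some $j<r$, and choose a block $[a,j]$, $a<j$, whose left column is nonzero. Suppose first that $d\nmid j$. Then $a>0$, and exactly one of $\alpha,\beta$ is divisible by $d$. So $d\nmid a$, and the block is invertible with a vanishing entry.
\begin{itemize}
\item If $j<2d$, then $\alpha<d$ and $\beta=d$. Thus $a=2d-j$ and the upper left entry vanishes. By Lemma \ref{lem:rules} iii), both $a$ and $j$ are quadratic.
\item If $j>2d$, then $a$ is quadratic by the earlier steps. Hence so is $j$.
\end{itemize}
In either case $j$ is active, so $c_{j,j+1}=0$ by Lemma \ref{lem:rules} ii).

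We now pass to column $j+1$, for arbitrary $j$. The chosen block has a nonzero right column by Lemma \ref{lem:rules} i). The entry $c_{j,j+1}$ has just been dealt with. Any block $[a,j]$, $a<j$, with no label divisible by $d$ has zero left column, so it vanishes. If it has one label divisible by $d$ and one not, then $d\nmid j$, so $j$ is quadratic. The block is then zero, diagonal or antidiagonal, and both entries with the second label vanish. This proves $(*)$ for $j+1$.

Finally, $(*)$ for $j=r$ gives a nonzero block $[a,r]$ with $a<r$. It has a single column, so none of its entries vanishes. Hence $d$ divides $r/2$ if $a=0$, and $d$ divides $\alpha+\beta=r$ otherwise. In particular $r\geqslant2d$, so the induction has also covered all levels below $d$.

ii) Let $k\leqslant q$ be the least active level divisible by $d$. Since $c_{d,d+1}\neq0$, we have $k\geqslant2d$. Also $k+d\leqslant r$. By $(*)$ for column $2d$ we have $c_{1,2d}\neq0$, and the block $[0,2d]$ gives $c_{1,2d+1}\neq0$. By Lemma \ref{lem:rules}, the two entries on the main diagonal of a $2\times2$ block vanish together. Thus $c_{i,i+2d}\neq0$ for $1\leqslant i\leqslant r-2d$.

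On the other hand, $c_{k,k+1}=0$, and this is the lower left entry of $[k-1,k+1]$. For $0<s<d$ the level $k-s$ is quadratic. So if the lower left entry of $[k-s,k+s]$ vanishes, its upper right entry does too, and the latter is the lower left entry of $[k-s-1,k+s+1]$.

Consequently, in the block $[k-d,k+d]$ the lower left entry vanishes and the upper left entry does not. It is therefore an invertible $2\times2$ block. The level $k-d$ is not active, hence not quadratic, and we conclude that $|\nu_{k-d}|=|\nu_{k+d}|$. The masses \eqref{eq:mass} increase strictly up to level $q$, so $k+d>q$, that is, $k=q$. Then $1-d/q=1-d/p$, and $p=q\geqslant2d$.
\end{proof}

\section{Random matrices with absolutely continuous Favard measures}

We now realize both alternatives of Proposition \ref{pro:divisor}. The first construction has a conserved quadratic form, in the spirit of the symmetry-protected channels of \cite{SSB}. The second uses commuting difference operators of higher rank, cf. \cite{KN}.

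\begin{lemma}[Stability of the factorization]\label{lem:open}
Let $T^0$ be periodic with a uniform PBF, and suppose that the Floquet multipliers of $T^0u=0$ have distinct moduli. Then every matrix $T$ with the same band and uniformly close to $T^0$ has a uniform PBF. Its factors depend continuously on $T$, compatibly with translation by a period.
\end{lemma}
\begin{proof}
Move a positive diagonal factor to the left in \eqref{eq:B}, so that each $B_j$ has superdiagonal one. The kernels of $B_j\cdots B_1$ are invariant under translation by a period. So they are sums of lines of the dominated splitting of $\ker T^0$. This splitting persists, and gives a uniformly close flag in $\ker T$.

The $j$-th space of the new flag is uniformly parametrized by any $j$ consecutive values, as the old one is. It is thus the kernel of a monic difference operator $P_j$ of order $j$, uniformly close to $B_j\cdots B_1$. Division gives $P_j=B_j'P_{j-1}$ with $B_j'$ uniformly close to $B_j$. Finally, $S^pT$ is a positive diagonal matrix times $P_r$.
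\end{proof}

\begin{pro}[A conserved quadratic form]\label{pro:orth}
Let $p=q\geqslant2$, and let $h$ be a monic polynomial with $p$ distinct zeros, all less than $-2$. Let $b_n$ be independent fair choices from $\{0,\eps\}$, and define
\[
(Tu)_n=\big(h(S+S^{-1})u\big)_n+b_n(u_{n+2}-u_n)+b_{n-1}(u_{n-2}-u_n).
\]
For small $\eps>0$, $T$ has a uniform PBF, is not deterministic, and its level $q$ is quadratic.
\end{pro}
\begin{proof}
The symbol $h(w+w^{-1})$ has $2p$ distinct negative zeros, so Lemma \ref{lem:open} applies. The diagonal entries of $T$ are invariant under diagonal similarity. Those of large index are nonconstant and independent of the past. So $T$ is not deterministic.

Put $K=S-S^{-1}$ and $(Nv)_n=b_nv_{n+1}-b_{n-1}v_{n-1}$. Both are skew-symmetric, and $T=h(S+S^{-1})+NK$. Hence $A=K(T-x)$ is skew-symmetric, and $T^\top K=KT$. Let $\chi$ be the projection onto the indices $\geqslant n$. The commutator $[A,\chi]$ is symmetric and finitely supported. It defines on $\Sol(x)$ a symmetric bilinear form
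\[
\mathcal B(u,u')=u^\top[A,\chi]u'=-(Ku)^\top[T,\chi]u',
\]
which is independent of $n$ because $Au=Au'=0$.

The last expression is the Lagrange bracket, a nondegenerate pairing between the solutions for $T^\top$ and those for $T$. The kernel of $K$ is spanned by $1$ and $(-1)^n$, which are eigenvectors of $T$ with the real eigenvalues $h(\pm2)$. So $\mathcal B$ is nondegenerate for nonreal $x$.

Since $|\mathcal B(u,u')|\leqslant C\|Y(n)\|\|Y'(n)\|$ for all $n\in\Z$, the lines $\ell_i$ and $\ell_j$ are almost surely orthogonal unless $\gamma_i+\gamma_j=0$. The exponents are distinct, so $\ell_i$ pairs only with $\ell_{r+1-i}$. Thus $\mathcal B$ restricts to a nonzero form on $V_q$, defined over $\K_q$, for which $\ell_q$ is isotropic. By Lemma \ref{lem:nocont}, $m_q^-$ has degree two.
\end{proof}

\begin{rem}
For $h(w)=(w+3)(w+4)$, the nonzero entries of row $n$ are
\[
1+b_{n-1},\quad7,\quad14-b_{n-1}-b_n,\quad7,\quad1+b_n.
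\]
So $T/30$ is the transition matrix of a random walk in a Bernoulli environment.
\end{rem}

\begin{pro}[A commuting operator]\label{pro:comm}
Suppose that $d$ divides $r$, $d<r$ and $d\nmid q$. Then there is an ergodic matrix with uniform PBF that is not deterministic and whose level $q$ is quadratic. Each of its rows is a function of finitely many neighbouring terms of a Bernoulli sequence and of a phase modulo $pq$.
\end{pro}
\begin{proof}
Write $r=de$ and $q=dq'+d_1$, with $0<d_1<d$, and put $d_2=d-d_1$. Note that $e\geqslant2$.

\emph{Step 1: a composite rational function.} Let
\[
f(w)=\prod_{i=1}^e\frac{w-i}{w+i},\qquad\mu(w)=\frac{f(w)-\eps}{f(w)+\eps},\qquad\Phi(\mu)=c\,\mu^{-d_2}\prod_{l=1}^d(\mu-1-\eta_l).
\]
Here $\eps$ is small, real and nonzero, and the $\eta_l$ are much smaller distinct real numbers. The function $\mu$ has degree $e$, with one simple real zero and one simple real pole near each of $1,\dots,e$. The function $\Phi(\mu(w))$ has $r$ simple zeros $a_1,\dots,a_r$, all negative. It has poles of order $d_1$ at the poles of $\mu$, and of order $d_2$ at the zeros of $\mu$.

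Choose the sign of $\eps$ so that, near $q'+1$, the pole of $\mu$ precedes the zero. List the $q$ smallest poles of $\Phi\circ\mu$, with multiplicity, as a $q$-periodic sequence $\alpha_n$. List the other $p$ as a $p$-periodic sequence $\beta_n$. Then $a_i<\alpha_n<\beta_m$ for all indices. In each period, first list $d_1$ times, in a fixed order, the poles of $\mu$ that occur. Then list $d_2$ times, in a fixed order, the zeros of $\mu$ that occur. Choose $c$ so that
\[
\Phi(\mu(w))=\frac{\prod_{i=1}^r(w-a_i)}{\prod_{n=1}^q(w-\alpha_n)\prod_{n=1}^p(\beta_n-w)}.
\]

\emph{Step 2: a periodic matrix.} Define rational functions by
\[
u_0=1,\qquad u_{n+1}=u_n\,\frac{\beta_n-w}{w-\alpha_n},\qquad v_{0,n}=u_n,\qquad v_{j+1,n}=v_{j,n}\,\frac{w-a_{j+1}}{w-\alpha_{n+j}}.
\]
Then $v_{j,n+1}/v_{j,n}=(\beta_n-w)/(w-\alpha_{n+j})$. For $a<\alpha<\beta$, the function $w-a$ is a positive combination of $w-\alpha$ and $\beta-w$. So $v_{j+1,n}$ is a positive combination of $v_{j,n}$ and $v_{j,n+1}$. Moreover $v_{r,n}=\Phi(\mu)u_{n+p}$.

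We have obtained a periodic matrix $T^0$ of the form \eqref{eq:B} with $T^0u=\Phi(\mu)u$. Its kernel is spanned by the vectors $u(a_i)$. Their multipliers have distinct moduli, since $(\beta-a)/(\alpha-a)$ increases strictly with $a$.

\emph{Step 3: the random matrix.} The functions $u_{n_1},\dots,u_{n_2}$ are a basis of the rational functions that have no poles outside the $\alpha$'s and $\beta$'s, are at most as singular as $u_{n_2}$ at the $\alpha$'s, and are at most as singular as $u_{n_1}$ at the $\beta$'s. Hence there is a periodic banded matrix $J$, with banded inverse, such that $Ju=\mu u$. Clearly $T^0=\Phi(J)$.

Let $k$ be the number of distinct poles of $\mu$ among the $\alpha$'s. Let $\pi(n)$ be the least $m\geqslant n$ such that $k$ of the terms $\alpha_n,\dots,\alpha_{m-1}$ are poles of $\mu$. By the way we ordered the terms, $J_{n,m}=0$ for $m>\pi(n)$. The map $\pi$ is nondecreasing, and its $d_1$-th iterate is at most $n+q$.

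So, for every invertible diagonal matrix $G$, the powers $(GJ)^i$ with $0\leqslant i\leqslant d_1$ have at most $q$ superdiagonals. The same argument with the zeros of $\mu$ applies to $(GJ)^{-i}$ with $0\leqslant i\leqslant d_2$. With the $\beta$'s, it gives at most $p$ subdiagonals in both cases. Therefore
\[
T=\Phi(GJ)
\]
has the same band as $T^0$. Let the entries of $G$ be independent fair choices from $\{1,t\}$, with $t$ close to $1$. By Lemma \ref{lem:open}, $T$ has a uniform PBF. A uniform random translation modulo $pq$ makes it stationary and ergodic.

\emph{Step 4: $T$ is not deterministic.} For $t$ near $1$ and $x$ near $0$, the multipliers of $\Phi(tJ)u=xu$ are distinct. They correspond to the $r$ roots $w$ of $\Phi(t\mu(w))=x$. So the branch points of the multiplier, as an algebraic function of $x$, are the critical values of $\Phi(t\mu(w))$. A diagonal similarity between two such periodic matrices only rescales the multiplier by a constant, and so preserves these points.

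As $e\geqslant2$, the map $\mu$ has a critical value $\mu_*$. It is finite and nonzero, because the zeros and poles of $\mu$ are simple. The branch point $\Phi(t\mu_*)$ moves with $t$. We may thus choose $t$ so that $\Phi(tJ)$ and $\Phi(J)$ are not diagonally similar.

Normalize the first superdiagonal of $T$ to one by a diagonal similarity. Each normalized entry depends on finitely many entries of $G$, and by the above one of them is not constant. For fixed phase, its distant translates by multiples of $pq$ are independent of the past. So $T$ is not deterministic.

\emph{Step 5: the level $q$.} The banded matrix $GJ$ commutes with $T$. It acts on $\Sol(x)$ by a real polynomial matrix and, being bounded, preserves the dominated splittings. Let $\mu_i(x)$ be its eigenvalue on $\ell_i$, so that $\Phi(\mu_i)=x$. The polynomial $\mu^{d_2}(\Phi(\mu)-x)$ is irreducible. Hence all its roots occur, and there are exactly $d$ distinct functions among the $\mu_i$.

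By \eqref{eq:dec}, each $\mu_i$ has degree at most two over $\K_0$ and over $\K_1$. Conjugation over these fields defines two involutions of our set of $d$ functions. Conjugation over $\K_0$ fixes $\mu_1$.

For each level $a$, conjugation over $\K_a$ takes $\mu_a$ to $\mu_{a+1}$. This is clear if $\mu_a\notin\K_a$. If $\mu_a\in\K_a$, then $\mu_{a+1}=\mu_a$, since otherwise the eigenlines would be defined over $\K_a$, contrary to Lemma \ref{lem:nocont}.

The graph of the two involutions is thus a path with $d$ vertices and a loop at each end. The sequence $\mu_1,\mu_2,\dots$ runs back and forth along it, starting at one end. Hence $\mu_a=\mu_{a+1}$ if and only if $d\mid a$. Since $d\nmid q$, the line $\ell_q$ is an eigenline of a nonscalar endomorphism of $V_q$ over $\K_q$. So $q$ is quadratic.
\end{proof}

\section{The determinism theorem}

We make precise the notion used in the introduction. An ergodic matrix is \emph{deterministic} if, within some set of full measure, any two matrices with a common past are diagonally similar.

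\begin{teo}[Determinism and the bandwidth]\label{teo:main}
Consider ergodic matrices with $p$ subdiagonals, $q$ superdiagonals and a uniform PBF.
\begin{enumerate}
\item Suppose that \eqref{eq:rigid} holds. If the matrix is not deterministic, then $\gamma_q>\gamma_{q+1}$ almost everywhere on $(0,\infty)$, and its Favard measures are almost surely singular.
\item Suppose that \eqref{eq:rigid} fails. Then there is a finitely valued matrix, generated by a Bernoulli sequence, that is not deterministic and almost surely has $\Psi'\neq0$ almost everywhere on a fixed interval.
\item Suppose that $p\neq q$ and that the matrix is not deterministic. Then either $\Psi$ is almost surely singular, or almost surely it is absolutely continuous with real-analytic density outside a discrete subset of $(0,\infty)$ and the origin.
\end{enumerate}
\end{teo}
\begin{proof}
Suppose that the matrix is not deterministic and that $|Z|>0$. The set of full measure in Lemma \ref{lem:rules} contains two matrices with a common past that are not diagonally similar. By Proposition \ref{pro:divisor}, either $p=q\geqslant2$, or some proper divisor of $r$ does not divide $q$ and the level $q$ is quadratic. Both alternatives violate \eqref{eq:rigid}. Together with Theorem \ref{teo:IPK}, this proves i).

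If $p\neq q$, the second alternative holds. By the proof of Proposition \ref{pro:Sigma}, the entries of $W$ then lie in the quadratic extension $\K_q(m_q^+)$. So $W$ continues holomorphically from $\C_+$ through all points of $(0,\infty)$ outside a discrete set. Stieltjes inversion gives iii).

Statement ii) follows from Propositions \ref{pro:orth} and \ref{pro:comm}, Lemma \ref{lem:quad} and Theorem \ref{teo:IPK}.
\end{proof}

\begin{rem}
If all proper divisors of $r$ divide $q$, their least common multiple is less than $r$. So $r$ is a prime power. Thus \eqref{eq:rigid} says that $r$ is prime, or that $r=\lambda^k$ for an odd prime $\lambda$ and $\lambda^{k-1}$ divides $q$. The smallest cases with composite $r$ are $(3,6)$ and $(6,3)$. For coprime $p$ and $q$, the condition is simply that $p+q$ is prime.
\end{rem}

For two weights no ergodicity is needed.

\begin{coro}[Tetradiagonal matrices]\label{cor:tetra}
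Let $p+q=3$ and $T\in\X$. Suppose that $T^+$ has first superdiagonal one and that its entries take finitely many values. If $\Psi$ is not singular, then $T^+$ is eventually periodic.
\end{coro}
\begin{proof}
By Proposition \ref{pro:Sigma} and Theorem \ref{teo:Remling}, all right limits are reflectionless at level $q$ on one set of positive measure. Take two of them with a common past. Lemma \ref{lem:rules} ii) gives $c_{q,q+1}=0$. Lemma \ref{lem:rules} i) then gives $c_{1,3}=0$, through the block $[0,2]$ if $q=1$ and the block $[1,3]$ if $q=2$. So their spaces $F_q$ agree. By Proposition \ref{pro:unique} and the normalization, the two matrices are equal.

By compactness, there is $L$ such that any $L$ consecutive rows of a right limit determine the next row, by one fixed rule. Every sufficiently distant group of $L+1$ consecutive rows of $T^+$ occurs in a right limit. So the rows of $T^+$ eventually obey a recursion on a finite set.
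\end{proof}

\begin{rem}
By Theorem \ref{teo:main} ii), Corollary \ref{cor:tetra} fails for every pair with $p+q=4$. For the pairs with $p+q\geqslant5$ that satisfy \eqref{eq:rigid}, we do not know whether a finitely valued ergodic matrix with $|Z|>0$ must be periodic up to diagonal similarity. Lemma \ref{lem:iso} controls typical pasts only.
\end{rem}

\end{document}
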